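\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\Er{E_{\mathrm R}}
\def\Eg{E_{\mathrm g}}
\def\br{\boldsymbol{r}}
\def\psib{\psi_{\rm B}}
\def\psie{\psi_{\rm E}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exactly flat Chern band in a uniformly gapped dark state optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a two-dimensional dark state optical lattice whose lowest adiabatic band is exactly flat, although its total Rabi frequency $\Omega$ is the same at every point.
No Lambda scheme has both properties: the known flat band lattices require points where all couplings vanish and adiabaticity fails.
Our lattice uses a tripod scheme driven by nine plane waves of equal amplitude, together with a recoil-scale light shift of the same geometry.
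We prove that at a critical ratio of two wavenumbers, lying between $0.950$ and $0.963$, the non-Abelian geometric vector potential removes the dispersion in every direction.
The resulting band is isolated, has ideal quantum geometry, and carries unit Chern number.
At finite coupling, with excited state decay included, its loss rate falls as $\Omega^{-2}$.
This is the fastest decrease possible for a flat dark band, and the known Lambda lattices do not attain it.
The bandwidth also falls as $\Omega^{-2}$, and an explicit correction to the light shift reduces it to order $\Omega^{-4}$.
\end{abstract}

\maketitle

A band suitable for fractional quantum Hall physics with cold atoms should be narrow, topological and long-lived.
Dark state lattices~\cite{Lacki2016,Jendrzejewski2016,Wang2018} address the last requirement, because an atom following the local dark state scatters no light.
Gvozdiovas, Spielman and Juzeli\=unas~\cite{Gvozdiovas2023} showed that in two dimensions (2D) these lattices can also produce narrow bands by interference.
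They found numerically that the geometric vector potential of a $\Lambda$ scheme cancels the nearest-neighbor hopping at critical parameters, leaving a band that is nearly flat in one direction.

Later work obtained Landau-level-like bands in $\Lambda$ lattices~\cite{Nascimbene2025,Burba2025}.
Sommer and Cooper~\cite{Sommer2025} found couplings for which the adiabatic Hamiltonian has the Aharonov-Casher (AC) form~\cite{AC1979} and an exactly flat Chern band.
Burba, Borodinas and Juzeli\=unas~\cite{Burba2026} generalized this construction, and showed numerically that a small mistuning greatly reduces the bandwidth left at finite coupling.

All of these exactly flat bands rely on points where the total Rabi frequency vanishes, so that the dark and bright states become degenerate.
In a $\Lambda$ scheme this cannot be avoided.
Without such points the geometric potentials are smooth and periodic.
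A 2D Schr\"odinger operator with smooth periodic scalar and Abelian vector potentials has an absolutely continuous spectrum~\cite{Birman1998}, and hence no flat band.

Here we remove this obstruction by adding one ground state.
The resulting tripod scheme has two dark states and a non-Abelian vector potential~\cite{Ruseckas2005}; it has been used before to design 1D lattices~\cite{Kubala2021,Gvozdiovas2021}.
We give a beam configuration with a spatially uniform total Rabi frequency $\Omega$ and prove three results.
First, at a critical geometry the lowest adiabatic band is an isolated, exactly flat, ideal Chern band.
Second, for the full non-Hermitian Hamiltonian its loss rate is $O(\Omega^{-2})$ and its width can be made $O(\Omega^{-4})$.
Third, this loss exponent is optimal, whereas in the AC lattices of Refs.~\cite{Nascimbene2025,Sommer2025,Burba2026} the loss rate multiplied by $\Omega^2$ diverges in the flat band limit.

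The flattening mechanism is that of chiral twisted bilayer graphene~\cite{SanJose2012,Tarnopolsky2019,Becker2022} and related models~\cite{Wan2023,Parhizkar2024}.
From these works we take the use of a protected zero mode, a Wronskian and theta functions.
The existence of the first magic angle in that model was proved with computer assistance~\cite{Watson2021}; our operator is different, and its critical point can be certified by hand.
The idea of adding a weak potential to approach the AC form is from Ref.~\cite{Sommer2025}.

In Sec.~\ref{sec:formulation} we define the lattice and derive its adiabatic Hamiltonian, whose symmetries are collected in Sec.~\ref{sec:symmetries}.
Section~\ref{sec:results} establishes the three results, and Sec.~\ref{sec:outlook} discusses their scope.
Two appendices contain the arithmetic and the error estimates.

\section{Formulation}\label{sec:formulation}

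\subsection{Hamiltonian for the 2D tripod scheme}

We set $\hbar=1$, and measure wavevectors in units of a wavenumber $k_0$ and energies in units of $k_0^2/(2M)$, where $M$ is the atomic mass.
In-plane vectors are identified with complex numbers, so that $z=x+iy$ and $k\cdot\br={\rm Re}(\bar kz)$.
Let $\omega=e^{2\pi i/3}$ and
\begin{equation}
p=-i(\partial_x+i\partial_y),\qquad p^\dagger=-i(\partial_x-i\partial_y).
\end{equation}
Then $p\,e^{ik\cdot\br}=k\,e^{ik\cdot\br}$, the kinetic energy is $p^\dagger p=-\nabla^2$, and $p$ annihilates holomorphic functions of $z$.

Three ground states $|l\rangle$, with $l=0,1,2$, are coupled to an excited state $|e\rangle$ with detuning $\Delta$ and decay rate $\Gamma>0$.
The Rabi frequencies are $\Omega_l=\Omega\,b_l^*(\br)$, where
\begin{equation}
b_l=\frac13\sum_{j=0}^{2}\omega^{(l-j)^2}e^{ik_{lj}\cdot\br},
\qquad k_{lj}=\alpha\,\omega^l+\omega^j .
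\label{eq:b}
\end{equation}
All such indices are taken modulo 3.
The ratio $\alpha\in[0,1)$ is the only parameter to be tuned.
We show below that the column vector $b=(b_0,b_1,b_2)^T$, which is the bright state, has unit length everywhere.

The three longest wavevectors have length $1+\alpha$ and belong to beams lying in the plane, so the recoil energy is $\Er=(1+\alpha)^2$.
The other six beams are tilted, at about $30^\circ$ from the $z$ axis for the relevant $\alpha$.
As in Ref.~\cite{Gvozdiovas2023}, the atoms are taken to be tightly confined to the plane.

Writing the state as $\Psi=(\psi,\psie)$, with three ground state amplitudes $\psi$ and an excited state amplitude $\psie$, the Hamiltonian is
\begin{equation}
H=\begin{pmatrix} h & \frac{\Omega}{2}b\\[2pt] \frac{\Omega}{2}b^\dagger & h_{\rm E}\end{pmatrix},
\label{eq:H}
\end{equation}
where
\begin{equation}
h=p^\dagger p+W,\qquad h_{\rm E}=p^\dagger p-\Delta-\tfrac{i}{2}\Gamma .
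\end{equation}
We choose the state-dependent light shift
\begin{equation}
W=-c\,c^\dagger,\qquad c=(p^\dagger b).
\label{eq:W}
\end{equation}
The vector $c$ follows from Eq.~\eqref{eq:b} on multiplying each plane wave by $\bar k_{lj}$.
Thus $W$ is produced by a second, far red-detuned set of tones along the same beam paths, with Rabi frequencies $\Omega'c_l^*$ and detuning $-\Omega'^2/4$.
We treat $W$ as conservative, and return to this point in Sec.~\ref{sec:outlook}.

\subsection{Basis with two dark states}

Define the $3\times3$ matrices
\begin{gather}
Z={\rm diag}(\omega^j),\qquad \Theta_t={\rm diag}\big(e^{it\omega^j\cdot\br}\big),\nonumber\\
R_{lj}=\omega^{(l-j)^2}/\sqrt3,\qquad U=\Theta_\alpha R\,\Theta_1 ,
\end{gather}
and the orthonormal vectors $f_s=(1,\omega^s,\omega^{2s})^T/\sqrt3$.
The matrix $R$ is a discrete Fourier matrix up to row and column phases, so $U(\br)$ is unitary.
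Equation~\eqref{eq:b} reads $b=Uf_0$.
Therefore $|b|=1$, and the total Rabi frequency equals $\Omega$ at every point.
A derivative of $U$ inserts a matrix of norm $\alpha$ or $1$, which gives
\begin{equation}
|c|^2\le\Er,\qquad |p^\dagger c|\le\Er .
\label{eq:cbound}
\end{equation}
In particular, the depth of $W$ is at most one recoil energy.

The vectors $Uf_1$ and $Uf_2$ are two orthonormal dark states.
We expand
\begin{equation}
\psi=\phi_1\,Uf_1+\phi_2\,Uf_2+\psib\,b ,
\label{eq:expansion}
\end{equation}
write $\phi=(\phi_1,\phi_2)^T$, and denote the dark projector by $P=1-bb^\dagger$.

\subsection{Adiabatic dark state Hamiltonian}

The adiabatic Hamiltonian is $H_{\rm D}=PhP$.
For a dark $\psi$, applying $p$ to $b^\dagger\psi=0$ and using $(pb^\dagger)=-c^\dagger$ gives
\begin{equation}
b^\dagger p\psi=c^\dagger\psi .
\label{eq:brightpart}
\end{equation}
The kinetic energy is therefore $\nrm{p\psi}^2=\nrm{Pp\psi}^2+\nrm{c^\dagger\psi}^2$, where norms are taken over a unit cell.
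The light shift cancels the last term exactly, leaving
\begin{equation}
H_{\rm D}=Q^\dagger Q,\qquad Q=PpP .
\label{eq:HD}
\end{equation}
It is the uniform intensity that makes this possible with finitely many beams: otherwise $W$ would have to be divided by $|b|^2$.

To evaluate $Q$ we use $U^\dagger pU=p+Z+\alpha\Theta_1^\dagger R^\dagger ZR\,\Theta_1$ and
\begin{equation*}
(R^\dagger ZR)_{j'j}=\frac{\omega^{j^2-j'^2}}{3}\sum_l\omega^{l(2j'-2j+1)}=\omega^{j+2}\delta_{j',j+1}.
\end{equation*}
Since $Zf_1=f_2$ and $Zf_2=f_0$, projecting on $f_{1,2}$ gives $Q=Q_0+\alpha K$, acting on $\phi$, with
\begin{equation}
Q_0=\begin{pmatrix}p&0\\1&p\end{pmatrix},\quad
K=\sum_{j}\frac{e^{iG_j\cdot\br}}{3}
\begin{pmatrix}\omega^{j+1}&\omega^{2j+1}\\1&\omega^{j}\end{pmatrix}.
\label{eq:Q}
\end{equation}
Here $G_j=\omega^j(1-\omega)$.
The matrix $p-Q=A_x+iA_y$ is a smooth, periodic, non-Abelian vector potential.
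Because $K$ is a block of a unitary matrix,
\begin{equation}
\nrm{K}\le1 .
\label{eq:Knorm}
\end{equation}

\section{Symmetries of the Hamiltonian}\label{sec:symmetries}

The $G_j$ generate a triangular reciprocal lattice $\mathcal L=(1-\omega)\mathbb Z[\omega]$.
A shift by a vector of the direct lattice multiplies $U$ on the left by a constant diagonal phase matrix.
Hence $H$ commutes with shifts combined with state-dependent phases, and $\phi$, $\psib$ and $\psie$ can be taken to be Bloch functions with a common crystal momentum $q$.

For $\phi=\sum_n\phi(n)e^{in\cdot\br}$, with $n\in q+\mathcal L$, Eq.~\eqref{eq:Q} becomes
\begin{align}
(Q_0\phi)(n)&=\big(n\phi_1(n),\ \phi_1(n)+n\phi_2(n)\big),\nonumber\\
(K\phi)(n)&=\frac13\sum_j(\omega,\ \omega^{-j})\,s_j(n-G_j),
\label{eq:fourier}
\end{align}
where $s_j=\omega^j\phi_1+\omega^{2j}\phi_2$.
The $2\times2$ block of $Q_0$ at $n$ has singular values
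\begin{equation}
\tfrac12\big(\sqrt{4|n|^2+1}\pm1\big).
\label{eq:sv}
\end{equation}

The momenta $q=0$ and $q=1$, the center and a corner of the Brillouin zone (BZ), are invariant under threefold rotation and under reflection.
At these momenta we define the unitary operators
\begin{align}
(\mathcal C\phi)(n)&=\big(\phi_1(\omega n),\ \omega\phi_2(\omega n)\big),\nonumber\\
(J\phi)(n)&=\big(\phi_2(\bar n),\ \phi_1(\bar n)\big).
\end{align}
Substituting $\omega G_j=G_{j+1}$ in Eq.~\eqref{eq:fourier}, and $\bar G_j=-G_{2-j}$ in Eq.~\eqref{eq:Q}, one finds
\begin{equation}
\mathcal CQ=\omega Q\,\mathcal C,\qquad JQJ=Q^\dagger .
\label{eq:sym}
\end{equation}
The definitions also give $\mathcal CJ=\omega J\mathcal C^{-1}$.
Thus $JQ$ is self-adjoint and preserves the sector $\mathcal C=1$.

Rotation symmetry protects a zero mode at $q=0$.
There $Q$ maps the sector $\mathcal C=\omega$ into the sector $\mathcal C=\omega^2$.
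For $\alpha=0$ the kernel of this map is spanned by the constant spinor $(0,1)^T$.
The map is onto, because the target sector has no $n=0$ component and every other block of $Q_0$ is invertible.
Its Fredholm index is therefore one.
The lower order term $\alpha K$ does not change the index, so a zero mode exists for all $\alpha$.

This zero mode is unique.
At $q=0$, all singular values in Eq.~\eqref{eq:sv} except one are at least $1$.
A two-dimensional kernel of $Q$ would therefore contain a nonzero $\phi$ with $\nrm\phi\le\nrm{Q_0\phi}=\alpha\nrm{K\phi}$, which is impossible for $\alpha<1$.
We denote the unique periodic zero mode by $\phi^{(0)}$.

\section{Analytical results}\label{sec:results}

\subsection{Critical point}\label{sec:critical}

We first show that \emph{$Q$ has a zero mode at the BZ corner $q=1$ for some $\alpha=\alpha_*$ with}
\begin{equation}
0.950<\alpha_*<0.963 .
\label{eq:alphastar}
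\end{equation}

Consider $JQ$ in the sector $\mathcal C=1$ at $q=1$.
It is self-adjoint with compact resolvent and depends linearly on $\alpha$, so its eigenvalues form real analytic branches~\cite{Kato}.
By Eq.~\eqref{eq:Knorm}, their slopes are at most one in magnitude.

At $\alpha=0$ the moduli of these eigenvalues are the singular values \eqref{eq:sv}, with one pair for each rotation orbit in $1+\mathcal L$.
The orbit $\{1,\omega,\omega^2\}$ gives $(\sqrt5\pm1)/2$, and all other orbits have $|n|\ge2$.
So every branch except one starts with modulus at least $(\sqrt{17}-1)/2>1.56$, and stays outside $[-\frac12,\frac12]$ for $\alpha<1$.
Call the remaining branch $\lambda(\alpha)$.

Its sign can be found from a trial state $v$.
If $\nrm{Qv}^2<\frac12\ip{v}{JQv}$, then $JQ(JQ-\frac12)$ has a negative expectation value.
The operator $JQ$ then has an eigenvalue in $(0,\frac12)$, which must be $\lambda(\alpha)$.
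In the same way, $\nrm{Qv}^2<-\frac12\ip{v}{JQv}$ implies $\lambda(\alpha)<0$.

Appendix~\ref{app:trial} gives a state with coefficients in $\mathbb Z[\omega]$ for which, exactly,
\begin{align}
\nrm{Qv}^2&=10137-21121\,\alpha+\tfrac{99302}{9}\,\alpha^2,\nonumber\\
\ip{v}{JQv}&=10630\,\alpha-10170 .
\label{eq:certificate}
\end{align}
The first expression is below $30$ at both $\alpha=0.950$ and $\alpha=0.963$.
The second equals $-71.5$ and $66.69$, respectively.
Hence $\lambda(0.950)<0<\lambda(0.963)$, and Eq.~\eqref{eq:alphastar} follows by continuity.

\subsection{Band flattening}\label{sec:flat}

Our first main result is that \emph{at $\alpha=\alpha_*$ the lowest band of $H_{\rm D}$ has zero energy throughout the BZ. It is non-degenerate, is separated from all other bands by a gap $\Eg>0$, and is an ideal band with Chern number $|C|=1$.}
Given Sec.~\ref{sec:critical}, the proof follows the method of Refs.~\cite{Tarnopolsky2019,Becker2022}.

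On a small disk the equation $Q\Phi=0$ has a smooth invertible matrix solution, obtained by iterating the Cauchy integral starting from $\Phi=1$.
Every zero mode is locally $\Phi$ times a holomorphic vector.
Its zeros are therefore isolated, and near a zero $z_0$ it equals $(z-z_0)^m$ times a smooth nonvanishing spinor.

Let $\phi^{(1)}$ be the zero mode at $q=1$.
The Wronskian $\mathcal W=\det(\phi^{(0)},\phi^{(1)})$ obeys $(p+\alpha\,{\rm tr}K)\mathcal W=0$.
Since ${\rm tr}K$ has zero mean, it equals $p\chi$ for a periodic function $\chi$.
Then $e^{\alpha\chi}\mathcal W$ is entire and bounded, and so constant.
It also carries the crystal momentum $1\notin\mathcal L$, so the constant is zero.

It follows that $\phi^{(1)}=g(z)\phi^{(0)}$, where $g$ is a meromorphic Bloch function with crystal momentum $1$.
By the same Liouville argument $g$ must have a pole, so $\phi^{(0)}$ vanishes at some point $z_0$.
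This zero is simple and is the only one in the unit cell.
Otherwise, multiplying $\phi^{(0)}$ by a nonconstant elliptic function with poles at its zeros would give a second periodic zero mode, which Sec.~\ref{sec:symmetries} excludes.

Let $\sigma$ be the Weierstrass function of the direct lattice, and $A_c$ the area of its unit cell.
For a triangular lattice, $\sigma(z+a)=\pm\sigma(z)e^{\pi\bar a(z+a/2)/A_c}$ for each lattice vector $a$.
Consequently
\begin{equation}
\phi^{(q)}=e^{i\bar qz/2}\,
\frac{\sigma(z-z_0+iA_cq/2\pi)}{\sigma(z-z_0)}\,\phi^{(0)}
\label{eq:bloch}
\end{equation}
is a smooth zero mode with crystal momentum $q$, for every $q$.

There are no other zero modes.
For $q\notin\mathcal L$, the Wronskian argument shows that any zero mode is $g\phi^{(0)}$, where $g$ has at most a simple pole at $z_0$.
Two such functions $g$ have a linear combination without poles, which must vanish.
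The second eigenvalue of $H_{\rm D}$ is thus positive for every $q$.
It is continuous on the compact BZ, so its minimum $\Eg$ is positive.

The periodic part $e^{-iq\cdot\br}\phi^{(q)}$ is holomorphic in $q$, which is the ideal band condition~\cite{Wang2021,Ledwith2023}.
The map $q\mapsto iA_cq/2\pi$ sends $\mathcal L$ onto the direct lattice.
At a fixed generic $\br$, Eq.~\eqref{eq:bloch} therefore has exactly one simple zero as $q$ covers the BZ, and so $|C|=1$.
This completes the proof.

The flattening is insensitive to small errors in $\alpha$.
Using Eq.~\eqref{eq:bloch} as a trial state, together with Eq.~\eqref{eq:Knorm}, the lowest adiabatic band at any $\alpha$ satisfies
\begin{equation}
0\le E(q)\le(\alpha-\alpha_*)^2 .
\end{equation}
For example, its width at $\alpha=0.957$ is below $1.3\times10^{-5}\Er$.

\subsection{Energy dispersion at finite coupling}\label{sec:finite}

We now return to the full Hamiltonian \eqref{eq:H} at $\alpha=\alpha_*$, with $\Delta$ and $\Gamma$ fixed.
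We also allow a small correction $W\to W+w/\Omega^2$, where $w(\br)$ is a smooth Hermitian matrix with the translation symmetry of $W$.

Let $u$ be the normalized flat band state \eqref{eq:bloch}, written in the bare basis.
From $Qu=0$ and Eq.~\eqref{eq:brightpart},
\begin{equation}
pu=\mu\,b,\qquad \mu=c^\dagger u .
\label{eq:mu}
\end{equation}
Then $hu=p^\dagger(\mu b)-\mu c=S\,b$, where $S=p^\dagger\mu$ is the amplitude of the non-adiabatic coupling.
This coupling is balanced by an excited state amplitude $\psie\approx-2S/\Omega$.

Appendix~\ref{app:finite} proves the following.
\emph{For sufficiently large $\Omega$ and every $q$, $H$ has exactly one eigenvalue in the disk $|E|<\min(\Eg/2,\Gamma/8)$, namely}
\begin{align}
E(q)={}&\frac{4}{\Omega^2}\Big[\nrm{\nabla S}^2-\big(\Delta+\tfrac i2\Gamma\big)\nrm S^2\Big]\nonumber\\
&+\frac{\ip{u}{wu}}{\Omega^2}+O(\Omega^{-4}),
\label{eq:Eq}
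\end{align}
\emph{uniformly in $q$.}
The loss rate $\gamma=-2\,{\rm Im}E$ and the bandwidth are thus both $O(\Omega^{-2})$.

Although Eq.~\eqref{eq:Eq} contains derivatives of $u$, they can all be removed.
For any smooth vector $\ell(\br)$, Eq.~\eqref{eq:mu} gives
\begin{equation}
p(\ell^\dagger u)=(\mathcal T\ell)^\dagger u,\qquad
\mathcal T\ell=-(p^\dagger\ell)+c\,(b^\dagger\ell).
\end{equation}
Let $\ell_1=\mathcal Tc$ and $\ell_2=\mathcal T^2c$.
These vectors are finite sums of plane waves and do not depend on $q$.
In Fourier space $p$ and $p^\dagger$ differ only by a phase, so
\begin{align}
\nrm S&=\nrm{p\mu}=\nrm{\ell_1^\dagger u},\nonumber\\
\nrm{\nabla S}&=\nrm{p^2\mu}=\nrm{\ell_2^\dagger u}.
\label{eq:local}
\end{align}

This has two consequences.
First, the whole $\Omega^{-2}$ dispersion is the expectation value of a local potential, and can be cancelled for all $q$ at once.
The choice
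\begin{equation}
w=4\big(\Delta\,\ell_1\ell_1^\dagger-\ell_2\ell_2^\dagger\big)
\quad\text{gives}\quad {\rm Re}\,E(q)=O(\Omega^{-4}).
\label{eq:w}
\end{equation}
On resonance, $w$ is one more red-detuned light shift.

Second, the loss has an explicit bound.
Equation~\eqref{eq:cbound} gives $|P\ell_1|\le|p^\dagger c|+|Pc||b^\dagger c|\le\frac32\Er$.
Since $u$ is dark, $\nrm S\le\frac32\Er$, and
\begin{equation}
\gamma(q)\le9\,\Gamma\left(\frac{\Er}{\Omega}\right)^2+O(\Omega^{-4})
\label{eq:loss}
\end{equation}
throughout the BZ.
For $\Gamma=1000\Er$ and $\Omega=2000\Er$, the first term is $2.25\times10^{-3}\Er$.

\subsection{Limits on the loss rate}\label{sec:limits}

\emph{The exponent in Eq.~\eqref{eq:loss} cannot be improved.}
Consider any periodic Hamiltonian of the form \eqref{eq:H}, with any number of ground states, $|b|\le1$, and a bounded $W$ that converges uniformly as $\Omega\to\infty$.
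An eigenstate obeys
\begin{equation}
(h-E)\psi=-\tfrac{\Omega}{2}\,b\,\psie,\qquad
\gamma=\Gamma\nrm{\psie}^2/\nrm\Psi^2 .
\label{eq:ground}
\end{equation}
Let $\delta$ be the distance from $E$ to the spectrum of $h$ at the same $q$.
Then $\Omega\nrm{\psie}\ge2\delta\nrm\psi$, so
\begin{equation}
\gamma\ge\frac{4\Gamma\delta^2}{\Omega^2+4\delta^2}.
\end{equation}
By Thomas's theorem~\cite{Thomas1973}, whose proof applies unchanged to bounded matrix potentials, $-\nabla^2+W$ has no flat band.
A fixed energy thus belongs to its Bloch spectrum only for a set of $q$ of measure zero.
If $E(q)$ tends to a constant as $\Omega\to\infty$, then $\delta$ has a positive limit for almost every $q$, and $\Omega^2\gamma$ stays away from zero.

\emph{The AC lattices do not reach this limit.}
In those lattices~\cite{Nascimbene2025,Sommer2025,Burba2026} the unnormalized dark vector $d$ and bright vector $b$ obey $pd=b$ and $p^\dagger b=d$, after a choice of units, phases and orientation, and $W=0$.
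The flat band states are $g(z)d$, with energy $1$ and $g$ meromorphic.
For all but one $q$, the function $g$ has a pole at a zero of $b$.
Away from these zeros,
\begin{equation}
(p^\dagger p-1)(gd)=-2i\,g'(z)\,b .
\end{equation}

Take eigenstates with $E\to1$ and $\psi\to gd$ in $L^2$ as $\Omega\to\infty$.
Suppose that $\Omega\nrm{\psie}$ stayed bounded along some sequence.
A subsequence of $\Omega\psie/2$ would then have a weak limit in $L^2$, and by Eq.~\eqref{eq:ground} this limit would be $2ig'$.
But $g'$ has a pole and is not square integrable.
Therefore
\begin{equation}
\Omega^2\gamma/\Gamma\to\infty .
\label{eq:diverge}
\end{equation}

This argument allows any dependence of $\Delta$ on $\Omega$.
It also covers a mistuning of the couplings as in Ref.~\cite{Burba2026}, provided the mistuning vanishes and the states converge to the flat band.
A scaling estimate, which we do not prove, indicates the rate in Eq.~\eqref{eq:diverge}.
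For fixed $\Delta$ and $\Gamma$, adiabaticity fails within a radius of order $\Omega^{-1/3}$ of each zero, and cutting off $\int|g'|^2$ there gives $\gamma\sim\Gamma\Omega^{-4/3}$.

\section{Discussion and Outlook}\label{sec:outlook}

With two dark states, the partial cancellation of tunneling found in Ref.~\cite{Gvozdiovas2023} can be made complete without closing the gap to the bright state.
The adiabatic band has the exact flatness and ideal geometry of the AC lattices~\cite{Sommer2025,Burba2026}, and its loss rate has the optimal dependence on laser intensity.

As in any ideal band~\cite{Wang2021,Ledwith2023}, exact many-body states follow.
The spinor $\xi=\phi^{(0)}/\sigma(z-z_0)$ is a smooth zero mode with Gaussian decay.
The bosonic Laughlin state $\prod_{i<j}(z_i-z_j)^2\bigotimes_i\xi(\br_i)$ therefore has zero adiabatic energy and no contact interaction energy, whatever the spin dependence of the interaction.

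Our comparison with $\Lambda$ lattices is asymptotic.
We have not evaluated $\Eg$ or the constants in the remainders, so we do not determine the intensity above which the tripod lattice is better.
The model also neglects the thickness of the cloud, additional atomic levels, and scattering from the tones that generate $W$.
The usual far-detuned estimate for the last effect is $4\Gamma\nrm\mu^2/\Omega'^2$, which has the same dependence on intensity as Eq.~\eqref{eq:loss}.
A numerical study for a specific atom is needed to assess these effects.

Equations~\eqref{eq:HD} and \eqref{eq:local} use only $|b|=1$ and $W=-cc^\dagger$.
They therefore apply to any product of constant unitary matrices and diagonal plane wave matrices, with any number of ground states.
This larger family may contain flat bands with simpler beam geometries or higher Chern numbers.

\appendix

\section{Trial state}\label{app:trial}

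\begin{table*}[t]
\caption{Trial state $v=(\phi_1,\phi_2)$ on five orbit representatives, the combinations $s_j$, and $Q_0v$. A pair $[A,B]$ stands for $A+B\omega$.}
\label{tab:v}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$n$&$\phi_1$&$\phi_2$&$s_0$&$s_1$&$s_2$&$(Q_0v)_1$&$(Q_0v)_2$\\ \hline
$1$&$[-47,13]$&$[100,0]$&$[53,13]$&$[-113,-160]$&$[60,147]$&$[-47,13]$&$[53,13]$\\
$-2$&$[-8,17]$&$[-10,28]$&$[-18,45]$&$[21,-15]$&$[-3,-30]$&$[16,-34]$&$[12,-39]$\\
$2-\omega$&$[4,-2]$&$[-9,-4]$&$[-5,-6]$&$[7,15]$&$[-2,-9]$&$[6,-10]$&$[-18,-5]$\\
$3+\omega$&$[0,3]$&$[3,1]$&$[3,4]$&$[-5,-6]$&$[2,2]$&$[-3,6]$&$[8,8]$\\
$1-3\omega$&$[3,2]$&$[-2,-4]$&$[1,-2]$&$[-4,3]$&$[3,-1]$&$[9,-1]$&$[-11,-8]$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}[t]
\caption{All nine orbits on which $Kv$ is nonzero. Here $t_j=s_j(n-G_j)$, so that $3Kv=\big(\omega(t_0+t_1+t_2),\ t_0+\omega^2t_1+\omega t_2\big)$.}
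\label{tab:K}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$t_0$&$t_1$&$t_2$&$(3Kv)_1$&$(3Kv)_2$\\ \hline
$1$&$\omega s_2(1)$&$\omega s_0(-2)$&$s_2(3+\omega)$&$[148,-42]$&$[-167,-42]$\\
$-2$&$0$&$\omega^2s_2(2-\omega)$&$\omega s_1(1)$&$[-49,104]$&$[-38,120]$\\
$2-\omega$&$s_0(1)$&$s_1(1-3\omega)$&$0$&$[-16,33]$&$[60,17]$\\
$3+\omega$&$\omega^2s_1(-2)$&$s_1(2-\omega)$&$0$&$[6,-23]$&$[-28,-28]$\\
$1-3\omega$&$\omega s_2(-2)$&$0$&$0$&$[-27,3]$&$[30,27]$\\
$4+3\omega$&$\omega s_2(1-3\omega)$&$s_1(3+\omega)$&$0$&$[2,-2]$&$[0,9]$\\
$4$&$s_0(3+\omega)$&$0$&$0$&$[-4,-1]$&$[3,4]$\\
$3-2\omega$&$s_0(2-\omega)$&$0$&$0$&$[6,1]$&$[-5,-6]$\\
$2-4\omega$&$s_0(1-3\omega)$&$0$&$0$&$[2,3]$&$[1,-2]$
\end{tabular}
\end{ruledtabular}
\end{table*}

A state in the sector $\mathcal C=1$ satisfies $\phi_1(\omega n)=\phi_1(n)$ and $\phi_2(\omega n)=\omega^2\phi_2(n)$, and hence $s_j(\omega n)=\omega s_{j-1}(n)$.
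It is fixed by its values on one point of each rotation orbit.
We take $v$ to have the values in Table~\ref{tab:v} and to vanish on all other orbits.
Applying Eq.~\eqref{eq:fourier}, with $G_0=1-\omega$, $G_1=1+2\omega$ and $G_2=-2-\omega$, gives the last two columns of Tables~\ref{tab:v} and \ref{tab:K}.

With $[A,B]=A+B\omega$, the arithmetic needs only
\begin{gather*}
\omega[A,B]=[-B,A-B],\\
2\,{\rm Re}\big(\overline{[A,B]}\,[C,D]\big)=2AC+2BD-AD-BC .
\end{gather*}
Inner products are summed over orbit representatives, omitting a common positive factor.
Adding the contributions in the order of the rows,
\begin{align*}
\nrm{Q_0v}^2&=5278+4089+455+127+188\\
&=10137,\\
2\,{\rm Re}\ip{Q_0v}{3Kv}&=-33299-25164-2934\\
&\quad-865-1101=-63363,\\
\nrm{3Kv}^2&=52523+38717+4742+1487\\
&\quad+1638+93+26+62+14\\
&=99302 .
\end{align*}

For a spinor $X$ in the sector $\mathcal C=\omega$,
\begin{equation*}
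\ip{v}{JX}=\sum_n\Big[\overline{\phi_1(\bar n)}X_2(n)+\overline{\phi_2(\bar n)}X_1(n)\Big].
\end{equation*}
Conjugation fixes $1$ and $-2$, exchanges $2-\omega$ with $3+\omega$, and exchanges $1-3\omega$ with $4+3\omega$.
The imaginary parts cancel, as Eq.~\eqref{eq:sym} requires, and the real parts give
\begin{align*}
2\ip{v}{JQ_0v}&=-15422-5046+64+64=-20340,\\
2\ip{v}{3JKv}&=48603+15510-191-163+21\\
&=63780 .
\end{align*}
These five sums yield Eq.~\eqref{eq:certificate}.

\section{Beyond the adiabatic approximation}\label{app:finite}

Here we prove Eq.~\eqref{eq:Eq}.
Ordinary perturbation theory does not suffice, because fast atoms in the lower dressed state, at energy near $p^\dagger p-\Omega/2$, are resonant with the dark band.
We control these states through their decay.

Below, $C$ denotes constants independent of $\Omega$, $q$ and $E$, and $\nrm{\cdot}_s$ is the Sobolev norm of order $s$.
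The state $u$ and its derivatives are bounded uniformly in $q$ by Eq.~\eqref{eq:bloch}.
We identify $u$ with $(u,0)$ and set
\begin{equation}
\tilde H=H+\Eg|u\rangle\langle u|,\qquad \tilde h=h+\Eg|u\rangle\langle u| ,
\end{equation}
where $h$ does not include $w$.
On the dark subspace, $P\tilde hP\ge\Eg$.

We first show that, for large $\Omega$,
\begin{equation}
\nrm{(\tilde H-E)^{-1}}\le C\quad\text{if}\quad|E|\le\min(\Eg/2,\Gamma/8).
\label{eq:resolvent}
\end{equation}
The term $w/\Omega^2$ cannot spoil such a bound, so we omit it for this step.
The equation $(\tilde H-E)\Psi=F$ reads
\begin{align}
(\tilde h-E)\psi+\tfrac\Omega2\,b\,\psie&=F_{\rm G},\label{eq:g}\\
(h_{\rm E}-E)\psie+\tfrac\Omega2\,\psib&=F_{\rm E}.\label{eq:e}
\end{align}
Let $N=\nrm\Psi+\nrm F$.
The real and imaginary parts of $\ip{\Psi}{F}$ give
\begin{gather}
\nrm\Psi_1\le C\Omega^{1/2}N,\label{eq:B1}\\
\tfrac\Gamma2\nrm{\psie}^2\le|E|\nrm\Psi^2+\nrm F\nrm\Psi .\label{eq:B2}
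\end{gather}
Equations~\eqref{eq:e} and \eqref{eq:B1} imply $\nrm{\psib}_{-1}\le C\Omega^{-1/2}N$.

Projecting Eq.~\eqref{eq:g} on the dark subspace gives
\begin{equation*}
(P\tilde hP-E)P\psi=PF_{\rm G}-Ph(b\psib).
\end{equation*}
The last term contains at most one derivative of $\psib$, since $Pb=0$.
The elliptic operator on the left has a uniformly bounded inverse from the Sobolev space of order $-2$ to $L^2$.
Therefore
\begin{equation}
\nrm{P\psi}\le C\nrm F+C\Omega^{-1/2}N .
\label{eq:B3}
\end{equation}

Next, take the inner product of Eq.~\eqref{eq:g} with $b\psie$, and subtract the complex conjugate of the inner product of Eq.~\eqref{eq:e} with $\psib$.
The kinetic terms combine into $\ip{\psie}{\nabla^2(b^\dagger\psi)-b^\dagger\nabla^2\psi}$, which contains at most one derivative of $\psi$.
Dividing by $\Omega/2$ and using Eq.~\eqref{eq:B1},
\begin{equation}
\big|\,\nrm{\psib}^2-\nrm{\psie}^2\big|\le C\Omega^{-1/2}N^2 .
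\label{eq:B4}
\end{equation}

Inserting Eqs.~\eqref{eq:B2}--\eqref{eq:B4} in $\nrm\Psi^2=\nrm{P\psi}^2+\nrm{\psib}^2+\nrm{\psie}^2$, and using $4|E|/\Gamma\le\frac12$, we obtain
\begin{equation*}
\nrm\Psi^2\le\tfrac12\nrm\Psi^2+C\nrm FN+C\Omega^{-1/2}N^2 .
\end{equation*}
For large $\Omega$ this gives $\nrm\Psi\le C\nrm F$.
The operator $\tilde H-E$ is Fredholm of index zero, so Eq.~\eqref{eq:resolvent} follows.

Since $H$ is a rank-one perturbation of $\tilde H$, its eigenvalues in this disk, counted with multiplicity, are the zeros of the analytic function
\begin{equation}
\mathcal F(E)=1-\Eg\ip{u}{(\tilde H-E)^{-1}u}.
\end{equation}
To evaluate it, we restore $w$ and define
\begin{equation*}
\beta=\frac{4}{\Omega^2}(h_{\rm E}-E)S,\qquad
\Psi_0=\Big(u+\beta b,\ -\frac{2S}{\Omega}\Big).
\end{equation*}
Using $hu=Sb$, we find $(\tilde H-E)\Psi_0=(\Eg-E)u+\rho$, where
\begin{equation*}
\rho=(h-E)(\beta b)+\Omega^{-2}w(u+\beta b)=O(\Omega^{-2})
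\end{equation*}
has no excited state component.
Hence
\begin{equation}
(\Eg-E)(\tilde H-E)^{-1}u=\Psi_0-(\tilde H-E)^{-1}\rho .
\label{eq:B5}
\end{equation}

The ground state part of the right side is $u+O(\Omega^{-2})$.
The same holds for the adjoint problem, in which $\Gamma\to-\Gamma$ and $E\to\bar E$.
Pairing that adjoint solution with $\rho$ gives
\begin{equation*}
\ip{u}{(\tilde H-E)^{-1}\rho}=\frac{\ip{u}{\rho}}{\Eg-E}+O(\Omega^{-4}).
\end{equation*}
Since $\ip{u}{\Psi_0}=1$, Eq.~\eqref{eq:B5} now yields
\begin{equation}
(\Eg-E)\mathcal F(E)=-E+\frac{\Eg\ip{u}{\rho}}{\Eg-E}+O(\Omega^{-4}),
\label{eq:B6}
\end{equation}
where $\ip{u}{\rho}=\ip{S}{\beta}+\Omega^{-2}\ip{u}{wu}+O(\Omega^{-4})$.
By Rouch\'e's theorem, $\mathcal F$ has exactly one zero in the disk, and this zero is $O(\Omega^{-2})$.
Substituting this estimate in the second term of Eq.~\eqref{eq:B6} gives
\begin{equation*}
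E=\Omega^{-2}\big[4\ip{S}{h_{\rm E}S}+\ip{u}{wu}\big]+O(\Omega^{-4}),
\end{equation*}
which is Eq.~\eqref{eq:Eq}.

\end{document}
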